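\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\an}{{\rm an}}

\title{Formality of Fundamental Groups of Rigid Spaces with Projective Reduction via Weight Spectral Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

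\begin{abstract}
Let $X$ be a smooth proper rigid space over a $p$-adic field, and let $\ell\neq p$. Petrov and Zavyalov asked whether the $\ell$-adic cohomology algebra of $X$ is formal when $X$ has a formal model with projective special fiber. We settle the part of this question which concerns the fundamental group: its unipotent completion is quadratically presented. No assumption is made on the singularities of the model. We also show that simple connectedness cannot replace projective reduction: non-formal simply connected smooth proper rigid spaces exist exactly in dimensions at least four.
\end{abstract}

\section{Introduction}
Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that compact K\"ahler manifolds are formal. In degree one their theorem says that the Malcev Lie algebra of a K\"ahler group is defined by quadratic relations. This property, called $1$-formality, is one of the basic restrictions on K\"ahler groups (see also \cite{Mor}).

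In non-archimedean geometry, the proposed substitute for the K\"ahler condition is \emph{projective reduction}, that is, the existence of a formal model with projective special fiber. Li \cite{Li} showed that it forces the Picard variety to be proper, and Hansen-Li \cite{HL} deduced Hodge symmetry in degree one. In higher degrees Hodge symmetry holds in some cases \cite{Ach} and fails in general \cite{Pet}. Hansen-Zavyalov \cite[Conjecture 1.4.7]{HZ} conjecture that projective reduction implies the weight-monodromy property.

Recently Petrov-Zavyalov \cite{PZ} proved that a smooth proper rigid space which has the weight-monodromy property in all degrees is formal, and that $p$-adic Kodaira surfaces are not formal. They asked whether projective reduction implies formality. For algebraic varieties one can compare with $\mathbb{C}$, but no such comparison is available here, and even the existence of a semi-stable model is not known.

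We answer their question for the fundamental group.
\\

\noindent
{\bf Theorem \ref{main}.}
{\it Let $X$ be a smooth proper geometrically connected rigid space over a finite extension of $\Q_p$, and suppose that $X$ has projective reduction. For every $\ell\neq p$, the Lie algebra of the $\Ql$-unipotent completion of its geometric \'etale fundamental group is quadratically presented. In other words, $X$ is $1$-formal.}
\\

The geometric input is the following part of the conjecture of Hansen-Zavyalov. A subscript denotes the Frobenius weight, and $N$ is the monodromy operator.
\\

\noindent
{\bf Theorem \ref{inj}.}
{\it For $X$ and $\ell$ as above, $1\leq d\leq \dim X$ and $r\in\{d-1,d\}$, the map}
$$N^r : H^d(X)_{d+r}\rightarrow H^d(X)_{d-r}$$
{\it is injective.}
\\

For a strictly semi-stable projective model, this follows from the positivity arguments of Rapoport-Zink \cite{RZ}; see \cite{Nak} for log varieties. For an arbitrary model we have semi-stable alterations only locally, whereas those arguments use properness. Our observation is that one affine chart is enough. After restriction to a general linear section of the special fiber, a class of one of the two highest weights has compact support in an affine open subset. That subset can be algebraized and altered, and the positivity argument works for the map from compactly supported to ordinary cohomology.

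To pass from weights to formality we use Deligne's splitting of mixed representations, as in \cite{PZ} and in the work of Betts-Litt \cite{BL} on algebraic varieties. The additional point is that a one-sided bound on $H^2$ suffices.

We do not prove formality in higher degrees, nor Theorem \ref{main} for $\ell=p$, so the full question of \cite{PZ} remains open. Our last result shows that the higher degrees carry obstructions which are invisible to the fundamental group.
\\

\noindent
{\bf Theorem \ref{example}.}
{\it For every $n\geq4$ there is a geometrically simply connected smooth proper rigid space of dimension $n$ over $\Q_p$ whose $\ell$-adic cohomology algebra is not formal for any $\ell$, including $\ell=p$. Every geometrically simply connected smooth proper rigid space of dimension at most $3$ is formal.}
\\

The corresponding problem for symplectic manifolds was solved by Babenko-Taimanov \cite{BT} using blow-ups, and in the critical dimension by Fern\'andez-Mu\~noz \cite{FM} using a finite quotient. Our example uses both operations.

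Section \ref{sec-prelim} recalls weights and nearby cycles. Section \ref{sec-wss} proves Theorem \ref{inj}, first on an affine chart and then globally. Section \ref{sec-pi} treats the fundamental group, and section \ref{sec-ex} contains the example.

\subsection*{Convention}
The field $K$ is a finite extension of $\Q_p$ with residue field $k=\mathbb{F}_q$, and $C$ is a completed algebraic closure of $K$. Except in section \ref{sec-ex} we assume $\ell\neq p$, and we replace $K$ by finite extensions whenever convenient. Cohomology is always geometric \'etale cohomology, with coefficients in $\Ql$ unless others are indicated. We fix a geometric Frobenius $\Phi\in{\rm Gal}(\overline K/K)$ and a generator of $\Z_\ell(1)$.

\section{Preliminaries}\label{sec-prelim}
\subsection{Weights and monodromy}
If $\Phi$ acts on a finite dimensional $\Ql$-vector space $V$, we let $V_w$ be the sum of the generalized eigenspaces whose eigenvalues are $q$-Weil numbers of weight $w$. The functor $V\mapsto V_w$ is exact. By a \emph{representation} we mean an $\ell$-adic representation of ${\rm Gal}(\overline K/K)$ with $V=\bigoplus_{w\in\Z}V_w$. Its monodromy operator satisfies $NV_w\subseteq V_{w-2}$.

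\begin{definition}
We write $V\leq w$ (resp. $V\geq w$) if $N^i:V_{w+i}\rightarrow V_{w-i}$ is injective (resp. surjective) for all $i\geq0$. If both hold, $V$ is pure of weight $w$.
\end{definition}

\begin{lemma}\label{linalg}
(i) The condition $\leq w$ passes to subrepresentations, and $\geq w$ passes to quotients. We have $V\leq w$ if and only if $V^\vee\geq -w$.

(ii) If $V\geq w$ and $V'\leq w'$ with $w'<w$, every morphism $V\rightarrow V'$ is zero.

(iii) If $V\geq w$ and $V'$ is pure of weight $w$, the image of a morphism $V\rightarrow V'$ is pure of weight $w$, so is its cokernel, and its kernel is $\geq w$.

(iv) Tensor products of pure representations are pure, and their weights add.
\end{lemma}
\begin{proof}
Assertion (i) follows from the definition. As a graded space with an operator, $V$ is a sum of Jordan strings. The condition $V\leq w$ (resp. $V\geq w$) says that the average weight of every string is at most (resp. at least) $w$. Applying (i) to the image gives (ii) and the first claim of (iii). The rest of (iii) follows from the snake lemma, and (iv) is the Clebsch-Gordan formula \cite[1.6.9]{WeilII}.
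\end{proof}

A \emph{mixed} representation is a representation with a finite increasing filtration $W$ by subrepresentations such that $\Gr^W_j$ is pure of weight $j$.

\begin{theorem}[Deligne; see \cite{BL}, \cite{PZ}]\label{split}
On the underlying vector space of a mixed representation, the filtration $W$ has a splitting which is functorial for filtered morphisms and compatible with tensor products.
\end{theorem}

\subsection{Nearby cycles}\label{nearby}
Consider a strictly semi-stable $\mathcal{O}_K$-scheme, and let $D^{(m)}$ be the disjoint union of the $(m+1)$-fold intersections of components of its special fiber. By \cite{RZ} and \cite[\S2.2]{Sai}, its nearby cycle complex $\Psi'$ has a finite filtration $M$ with $NM_j\subseteq M_{j-2}$ and
\begin{equation}\label{gr}
\Gr^M_j\Psi'=\bigoplus_{\substack{a-b=j\\ a,b\geq0}}\Q_{\ell,D^{(a+b)}}(-a)[-a-b].
\end{equation}
The map $N^j:\Gr^M_j\rightarrow\Gr^M_{-j}$ is the identity on each summand, up to twist. The boundary map $\Gr^M_j\rightarrow\Gr^M_{j-1}[1]$ is the sum of the Gysin map $\gamma$ and the restriction map $\rho$, both formed with \v{C}ech signs.

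Now let $\X$ be a quasi-compact admissible formal $\mathcal{O}_K$-scheme whose generic fiber $X$ is smooth of pure dimension $n$. Let $Y$ be its special fiber and $\Psi$ its nearby cycle complex. Then $H^i(X)=H^i(Y,\Psi)$, and for the completion of a scheme $\Psi$ agrees with the algebraic nearby cycle complex (\cite{Ber1}, \cite[3.5.13]{Hub}).

\begin{lemma}\label{local}
Let $U\subseteq Y$ be an affine open subset. Then $\Psi|_U$ is a finite sum of complexes each of which, after extending $K$, is an equivariant direct summand of some $Rf_*\Psi'$. Here $f$ is a proper morphism to $U$ from the special fiber of a strictly semi-stable scheme of relative dimension $n$, and $\Psi'$ is the nearby cycle complex of that scheme.

Moreover, $\Psi[n]$ is perverse, and $\mathcal{H}^b\Psi$ is mixed of weights $\leq 2b$.
\end{lemma}
\begin{proof}
By \cite[Th\'eor\`eme 7]{Elk}, the open formal subscheme defined by $U$ is the completion of a flat affine $\mathcal{O}_K$-scheme of finite type with smooth generic fiber. The complex $\Psi|_U$ is a sum over the connected components of this generic fiber, which we may assume geometrically connected. Those which contribute have dimension $n$.

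The closure of each component has a strictly semi-stable alteration $f$ by \cite[6.5]{dJ}. On the generic fiber, the trace makes $\Ql$ a direct summand of $Rf_*\Ql$. The first assertion follows because nearby cycles commute with proper pushforward.

Perversity is \cite[4.5]{Ill}. By (\ref{gr}), the sheaf $R^bf_*\Psi'$ is built from subquotients of $R^{b-m}f_*\Q_{\ell,D^{(m)}}(-a)$ with $a\leq m\leq b$. These have weights $\leq b+m\leq 2b$ by \cite[3.3.1]{WeilII}.
\end{proof}

The next lemma is the analytic form of a theorem of Berkovich \cite{Ber2}.

\begin{lemma}\label{weightzero}
Suppose that $X$ is separated. Then $H^i(X)=\bigoplus_{0\leq w\leq 2i}H^i(X)_w$, and the natural map identifies $H^i(X,\Z)\otimes\Ql$ with $H^i(X)_0$.
\end{lemma}
\begin{proof}
By \cite{Har}, $X$ has an \'etale hypercovering each term of which has a quasi-compact strictly semi-stable formal model over a finite extension of $K$. By descent we may assume that $\X$ is strictly semi-stable.

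The description (\ref{gr}) is local, so it applies to $\X$. The group $H^{i-m}(D^{(m)})(-a)$ has weights between $i-m+2a$ and $2i$. This gives the bounds, and shows that the weight zero part is computed by the complex $H^0(D^{(\bullet)})$. That complex computes the cohomology of the dual complex of $Y$. So does $H^*(X,\Z)\otimes\Q$, since \'etale cohomology with discrete rational coefficients is the cohomology of the Berkovich space, which retracts onto the dual complex (see \cite{Ber2}). Both identifications are induced by pullback from $Y$, so they are compatible.
\end{proof}

\section{Weight spectral sequence of a linear section}\label{sec-wss}
In this section $X$ is smooth and proper of pure dimension $n$, and $\X$ is a model whose special fiber $Y$ is embedded in a projective space. We fix $1\leq d\leq n$ and $r\in\{d-1,d\}$ with $r\geq1$. Hyperplanes are chosen over $\overline k$, and we then extend $K$ so that they are defined over $k$.

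\subsection{The affine case}
\begin{proposition}\label{affine}
Let $U\subseteq Y$ be an affine open subset, and let $Z$ be its intersection with $n-d$ general hyperplanes. Then the composition
$$H^d_c(Z,\Psi)_{d+r}\xrightarrow{\ N^r\ }H^d_c(Z,\Psi)_{d-r}\longrightarrow H^d(Z,\Psi)_{d-r}$$
is injective.
\end{proposition}

By Lemma \ref{local} and proper base change, it suffices to prove this for $(Z',\Psi')$, where $Z'=f^{-1}(Z)$. Let $Z^{(m)}$ be the scheme-theoretic inverse image of $Z$ in $D^{(m)}$. It need not be smooth, since $f$ may be inseparable on the strata. The following substitute is enough.

\begin{lemma}\label{generic}
For general hyperplanes, $Z^{(m)}$ is empty if $m>d$. For $m\leq d$ it is empty or of pure dimension $d-m$, with dualizing complex $\Ql(d-m)[2d-2m]$. In particular it is geometrically unibranch, $H^i_c(Z^{(m)})$ has weights $\leq i$, and $H^i(Z^{(m)})$ has weights $\geq i$.
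\end{lemma}
\begin{proof}
The total space of the family of all such sections of $D^{(m)}$ is a fiber product of projective bundles over $D^{(m)}$, hence smooth. Over a dense open subset of the parameter space the family is flat, and Verdier duality for $\Ql$ commutes with restriction to the fibers by generic base change \cite{fin}. This gives the dimension and the dualizing complex. The lowest cohomology sheaf of the dualizing complex counts branches. The bounds follow from \cite[3.3.1]{WeilII} and duality.
\end{proof}

By (\ref{gr}) we obtain
\begin{equation}\label{bounds}
H^i_c(Z',\Gr^M_j)\ \text{has weights}\leq i+j,\qquad H^i(Z',\Gr^M_j)\ \text{has weights}\geq i+j.
\end{equation}
Put $e=d-r\in\{0,1\}$, $\Gamma=Z^{(r)}$ and $\Sigma=Z^{(r-1)}$. These schemes have dimensions $e$ and $e+1$.

\begin{lemma}\label{positive}
Let $\alpha\in H^e_c(\Gamma)_e$. Suppose that $\gamma(\alpha)=0$ in $H^{e+2}_c(\Sigma)(1)$, and that the image of $\alpha$ in $H^e(\Gamma)$ belongs to $I:=\rho(H^e(\Sigma)_e)$. Then $\alpha=0$.
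\end{lemma}
\begin{proof}
Let $\overline\Gamma=\coprod\overline\Gamma_j$ be the smooth completion of the normalization of $\Gamma_{\rm red}$. Then
$$H^e_c(\Gamma)_e=H^e(\overline\Gamma)=H^e(\Gamma)_e.$$
On this space consider the pairing $\langle x,y\rangle=\sum_jm_j\int_{\overline\Gamma_j}x\cup y$, where $m_j>0$ is the multiplicity of the corresponding component of $\Gamma$.

The maps $\gamma$ and $\rho$ are signed sums, with the same signs, of the Gysin and restriction maps of Cartier divisors in $\Sigma$. The projection formula gives $\langle\alpha,\rho(\beta)\rangle=\int_{[\Sigma]}\gamma(\alpha)\cup\beta=0$. Hence $\alpha\in I\cap I^\perp$, and it remains to show that the pairing is non-degenerate on $I$.

If $e=0$, the subspace $I$ is defined over $\Q$ and the pairing is positive definite over $\Q$.

If $e=1$, the pairing comes from a polarization of $\Pic^0(\overline\Gamma)$. It suffices to show that $I(1)$ is the rational Tate module of an abelian subvariety. The normalization $\Sigma^\nu$ of $\Sigma_{\rm red}$ is universally homeomorphic to $\Sigma$. Choose a resolution $\widetilde\Sigma\rightarrow\Sigma^\nu$ and a smooth projective completion $\overline\Sigma$ of $\widetilde\Sigma$. The weight one part of the Leray sequence gives
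$$H^1(\Sigma)_1=\ker\Big(H^1(\overline\Sigma)\rightarrow\bigoplus_EH^1(E^\nu)\Big),$$
where $E^\nu$ runs over the normalized exceptional curves. Thus $H^1(\Sigma)_1(1)$ is the rational Tate module of an abelian subvariety $A\subseteq\Pic^0(\overline\Sigma)_{\rm red}$.

Each map from a component of $\Gamma$ to $\Sigma$ lifts to a morphism from a purely inseparable cover of $\overline\Gamma_j$ to $\overline\Sigma$. Therefore $\rho$ is induced by an element of ${\rm Hom}(A,\Pic^0(\overline\Gamma))\otimes\Q$, and its image has the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
All complexes below are restricted to $Z'$. Since $Z^{(m)}=\emptyset$ for $m>d$, we have $M_d=\Psi'$ and
$$\Gr^M_r=\Q_{\ell,\Gamma}(-r)[-r],\qquad \Gr^M_{-r}=\Q_{\ell,\Gamma}[-r].$$
Let $x\in H^d_c(Z',\Psi')_{d+r}$ be in the kernel of the composition.

The class $x$ lifts to $\tilde x\in H^d_c(Z',M_r)_{d+r}$. This is clear for $r=d$. For $r=d-1$ it holds because $H^d_c(Z',\Gr^M_d)=H^0(Z^{(d)})(-d)$ has only the weight $2d$. Let $\alpha\in H^e_c(\Gamma)_e$ be the image of $\tilde x$ in $H^d_c(Z',\Gr^M_r)$, with the twist removed. It is killed by the boundary map, so $\gamma(\alpha)=0$.

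Let $y\in H^d(Z',M_{-r})_{d-r}$ be the image of $N^r\tilde x$. Its image in $H^d(Z',\Gr^M_{-r})=H^e(\Gamma)$ is that of $\alpha$. By assumption $y$ vanishes in $H^d(Z',\Psi')$, so it is the boundary of a class of weight $d-r$ in $H^{d-1}(Z',\Psi'/M_{-r})$. By (\ref{bounds}), the group $H^{d-1}(Z',\Psi'/M_{-r+1})$ has weights $>d-r$. Hence this class comes from
$$H^{d-1}(Z',\Gr^M_{-r+1})_{d-r}=H^e(\Sigma)_e;$$
the other summands in (\ref{gr}) have no cohomology in this degree. It follows that the image of $\alpha$ lies in $\rho(H^e(\Sigma)_e)$.

Lemma \ref{positive} gives $\alpha=0$. So $\tilde x$ comes from $H^d_c(Z',M_{r-1})$, which has weights $<d+r$ by (\ref{bounds}). Therefore $x=0$.
\end{proof}

\subsection{The projective case}
\begin{theorem}\label{inj}
Let $X$ be a smooth proper rigid space of pure dimension $n$ with projective reduction. For $1\leq d\leq n$ and $r\in\{d-1,d\}$, the map $N^r:H^d(X)_{d+r}\rightarrow H^d(X)_{d-r}$ is injective.
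\end{theorem}
\begin{proof}
There is nothing to prove for $r=0$. Choose first a general hyperplane $H_0$, and put $U=Y-H_0$. Then choose general hyperplanes $H_1,\dots,H_{n-d}$, and put
$$S=Y\cap H_1\cap\dots\cap H_{n-d},\qquad T=S\cap H_0,\qquad Z=S-T.$$
We may assume that Proposition \ref{affine} holds for $Z\subseteq U$. By perversity the support of $\mathcal{H}^b\Psi$ has dimension $\leq n-b$. So we may also assume that it meets $T$ in dimension $\leq d-1-b$.

(i) The restriction $H^d(Y,\Psi)\rightarrow H^d(S,\Psi)$ is injective. Indeed, Artin vanishing gives $H^i_c(V,\Psi)=0$ for $i<n$ and every affine open $V\subseteq Y$. Since $Y-S$ is a union of $n-d$ affine opens, the Mayer-Vietoris sequence gives $H^i_c(Y-S,\Psi)=0$ for $i\leq d$.

(ii) The group $H^d(T,\Psi)$ has weights $\leq2d-2$. Indeed, $H^{d-b}(T,\mathcal{H}^b\Psi)$ vanishes unless $d-b\leq2(d-1-b)$, that is, unless $b\leq d-2$. By Lemma \ref{local} and the properness of $T$, its weights are at most $(d-b)+2b\leq2d-2$.

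Now let $x\in H^d(X)_{d+r}$ satisfy $N^rx=0$. Since $d+r\geq 2d-1$, (ii) shows that $x|_S$ lifts to $\tilde x\in H^d_c(Z,\Psi)_{d+r}$. The class $N^r\tilde x$ vanishes in $H^d(S,\Psi)$, hence in $H^d(Z,\Psi)$. Proposition \ref{affine} gives $\tilde x=0$, and (i) gives $x=0$.
\end{proof}

\section{Fundamental group}\label{sec-pi}
In this section $X$ is smooth, proper and geometrically connected, and has projective reduction. After extending $K$ we fix a rational base point.

\subsection{Cohomology in degrees one and two}
We use the following theorem, in the form applied in \cite[Theorem 1.2]{HL}. The representability of the Picard functor in characteristic zero is due to Warner \cite{War}.

\begin{theorem}[Li \cite{Li}]\label{li}
The Picard variety $\Pic^0_X$ is a smooth proper connected rigid group.
\end{theorem}

\begin{proposition}\label{low}
$H^1(X)$ is pure of weight $1$, and $H^2(X)\leq2$.
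\end{proposition}
\begin{proof}
Theorem \ref{inj} and Lemma \ref{weightzero} give $H^1(X)\leq1$ and $H^2(X)\leq2$; if $X$ is a curve, then $H^2(X)=\Ql(-1)$. It remains to show that $H^1(X)_0$ lies in the image of $N$.

By Theorem \ref{li} and \cite{Lut2}, after extending $K$ we have $\Pic^0_X=G/\Lambda$. Here $G$ is an extension of a proper rigid group with good reduction by a split torus $T$, and $\Lambda$ is a lattice of rank $\dim T$. The Tate module $V_\ell\Pic^0_X$ has weights $0,-1,-2$. The map $N$ from weight $0$ to weight $-2$ is induced by the valuation isomorphism $\Lambda\otimes\Q\simeq X_*(T)\otimes\Q$. So $V_\ell\Pic^0_X$ is pure of weight $-1$. By Kummer theory it is a subrepresentation of $H^1(X)(1)$.

Let $s\in H^1(X,\Z)$. After extending $K$, it is the class of a $\Z$-torsor on $X$. Pushing this torsor out along $1\mapsto\lambda$ gives a family of line bundles parametrized by $\lambda\in\Gm^\an$, hence a homomorphism $\Gm^\an\rightarrow\Pic^0_X$. On Tate modules its image is $s\otimes\Ql(1)$. By Lemma \ref{weightzero}, $H^1(X)_0$ is therefore contained in the pure subrepresentation $(V_\ell\Pic^0_X)(-1)$, and the assertion follows.
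\end{proof}

\subsection{Quadratic presentation}
Let $\g$ be a finitely generated pro-nilpotent Lie algebra over $\Ql$, with lower central series $\g=\g^1\supseteq\g^2\supseteq\cdots$. We put $H^i(\g)=\varinjlim H^i(\g/\g^m)$ and $H_i(\g)=H^i(\g)^\vee$. We say that $\g$ is \emph{quadratically presented} if it is the completion of a graded Lie algebra with generators in degree one and relations in degree two.

\begin{proposition}\label{lie}
Suppose that ${\rm Gal}(\overline K/K)$ acts continuously on $\g$. Suppose that $H^1(\g)$ is pure of weight $1$, and that $H^2(\g)$ is a finite dimensional representation with $H^2(\g)\leq2$. Then $\g$ is quadratically presented.
\end{proposition}
\begin{proof}
Put $V=H_1(\g)$. Let $R$ and $Q$ be the image and the kernel of $H_2(\g)\rightarrow\bigwedge^2V$. Since $H_2(\g)\geq-2$, Lemma \ref{linalg} shows that $R$ is pure of weight $-2$ and that $Q\geq-2$.

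Let $\h=\bigoplus\h_m$ be the free Lie algebra on $V$ modulo the ideal generated by $R$. The degree $m$ part of this ideal is the image of $R\otimes V^{\otimes(m-2)}$. So $\h_m$ is pure of weight $-m$, again by Lemma \ref{linalg}.

There is an equivariant surjection $\h\rightarrow\Gr\,\g$, which is bijective in degrees $1$ and $2$. Let $m\geq3$, and assume that it is bijective in degrees $<m$. Then $\mathfrak n=\g/\g^m$ is mixed for its lower central filtration. Applying Theorem \ref{split} to the bracket, we obtain a filtered isomorphism of Lie algebras $\mathfrak n\simeq\Gr\,\mathfrak n=\h/\h_{\geq m}$.

This isomorphism need not be equivariant. However, it shows that the spectral sequence of the filtered Chevalley-Eilenberg complex of $\mathfrak n$ degenerates, and that spectral sequence is equivariant. By Hopf's formula $H_2(\h/\h_{\geq m})=R\oplus\h_m$. We therefore have an exact sequence of representations
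$$0\rightarrow\h_m\rightarrow H_2(\mathfrak n)\rightarrow R\rightarrow0.$$
The map $H_2(\g)\rightarrow H_2(\mathfrak n)$ sends $Q$ to $\h_m$. Since $Q\geq-2$ and $m\geq3$, it kills $Q$ by Lemma \ref{linalg} (ii). Its image is thus a complement to $\h_m$. The five term exact sequence
$$H_2(\g)\rightarrow H_2(\mathfrak n)\rightarrow\g^m/\g^{m+1}\rightarrow0$$
now gives $\dim\g^m/\g^{m+1}=\dim\h_m$.

By induction $\Gr\,\g=\h$, and every $\g/\g^m$ is mixed. The splittings of Theorem \ref{split} are compatible as $m$ varies, so they identify $\g$ with the completion of $\h$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth proper geometrically connected rigid space over $K$ with projective reduction, and let $\ell\neq p$. The Lie algebra $\g$ of the $\Ql$-unipotent completion of $\pi_1^{\rm et}(X_C)$ is quadratically presented.
\end{theorem}
\begin{proof}
The base point gives a continuous Galois action on $\g$. As for any unipotent completion, the natural map $H^i(\g)\rightarrow H^i(X)$ is bijective for $i=1$ and injective for $i=2$. It is equivariant. The theorem follows from Propositions \ref{low} and \ref{lie} and Lemma \ref{linalg} (i).
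\end{proof}

\begin{remark}
In particular, every defined triple Massey product of classes in $H^1(X)$ contains zero. The theorem also applies to the geometrically connected finite \'etale covers of $X$, since the normalization of a model in such a cover is finite over it.
\end{remark}

\section{Simply connected spaces}\label{sec-ex}
In this section $K=\Q_p$, and $\ell$ is any prime.

\subsection{Construction}
Write the points of $\PP^3$ as $(v:w)$ with $v,w\in\mathbb{A}^2$, and let $P_0$ be the open subset where $v\neq0$ and $w\neq0$. With the action $t(v:w)=(tv:w)$, it is a $\Gm$-torsor over $\PP^1\times\PP^1$. Its quotient by $p^\Z$ is a $p$-adic version of the simplest Schottky manifold of \cite{Nor}.

Let $B$ be the blow-up of $(\PP^1)^3$ along the disjoint curves
$$\PP^1\times\{0\}\times\{0\}\quad\text{and}\quad\{0\}\times\PP^1\times\{\infty\}.$$
Let $P\rightarrow B$ be the pullback of $P_0$ by the first two projections. The involution $((v:w),z)\mapsto((w:v),z^{-1})$ of $P_0\times\PP^1$ induces involutions $\iota$ of $P$ and $B$, and $\iota t=t^{-1}\iota$ for $t\in\Gm$.

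Let $g$ be the action of $p\in\Gm(K)$, and put $X=P^\an/g^\Z$. This is a locally trivial bundle of Tate curves over $B^\an$, hence a smooth proper fourfold. The fixed points of $g^j\iota$ on $P$ are given by $v=\mu w$, $\mu^2=p^j$ and $z=\pm1$. So the fixed locus $F$ of $\iota$ on $X$ is geometrically a disjoint union of eight projective lines.

Let $\widetilde X$ be the blow-up of $X$ along $F$, and put
$$W=\widetilde X/\iota$$
(see \cite{Zav1} for quotients by finite groups). The fixed locus of $\iota$ on $\widetilde X$ is the exceptional divisor, so $W$ is a smooth proper fourfold.

\begin{proposition}\label{sc}
Every finite \'etale cover of $W_C$ is trivial.
\end{proposition}
\begin{proof}
We work over $C$. The variety $P_0$ is the complement of two lines in $\PP^3$, and $P$ is a blow-up of $P_0\times\PP^1$ along a smooth center. So $P$ is simply connected. By the Riemann existence theorem \cite{Lut1}, $P^\an$ has no nontrivial finite \'etale cover. The same holds for its blow-up $\widetilde P$ along the inverse image of $F$. Indeed, over each affinoid, GAGA reduces this to the invariance of finite \'etale covers under the blow-up of a regular scheme along a regular center.

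A finite \'etale cover of $W$ therefore pulls back to $\widetilde P\times\Omega$, where $\Omega$ is a finite set with an action of $\langle g,\iota\rangle$. Each of $\iota$ and $g\iota$ fixes a point of $\widetilde P$. It acts trivially on the fiber at that point, because the cover comes from $W$. These two elements generate the group. Hence the action on $\Omega$ is trivial, and so is the cover.
\end{proof}

\subsection{A Massey product}
We suppress Tate twists. Let $h_1,h_2,h_3$ be the classes of the three factors, $e,e'$ those of the exceptional divisors of $B$, and $f,f'$ those of their fibers. Then $h_1h_2,h_1h_3,h_2h_3,f,f'$ is a basis of $H^4(B)$, and
$$h_1e=f,\qquad h_2e'=f',\qquad h_2e=h_1e'=0.$$
Up to sign, the Chern class of $P$ is $c=h_1-h_2$. Put $h=h_1+h_2$, $a=e+e'$ and $x=e-e'$. We have
\begin{equation}\label{rel}
h^2=-c^2=2h_1h_2,\qquad ha=cx=f+f',\qquad ca=hx=f-f'.
\end{equation}
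The kernel of $c:H^2(B)\rightarrow H^4(B)$ is spanned by $h$.

\begin{lemma}\label{massey}
The Massey product $\langle h,h,a\rangle\subseteq H^5(P^\an)$ is defined and does not contain zero.
\end{lemma}
\begin{proof}
As in \cite[\S3]{PZ}, the comparison theorems of Huber \cite[3.8.1]{Hub} and Artin identify the cochain algebra of $P^\an_C$ with that of $P(\mathbb{C})$. Since $B(\mathbb{C})$ is formal, a model for it is $H^*(B)[\theta]$ with $\deg\theta=1$ and $d\theta=c$.

By (\ref{rel}) we have $h^2=d(-\theta c)$ and $ha=d(\theta x)$. The product is thus represented, up to sign, by
$$-\theta ca-\theta hx=-2\theta(f-f').$$
The group $H^3(P)$ is spanned by $\theta h$, so the indeterminacy is spanned by $\theta h_1h_2$ and $\theta(f+f')$. The model has no nonzero coboundaries in odd degrees, and $f-f'$ is not in the span of $h_1h_2$ and $f+f'$.
\end{proof}

\begin{theorem}\label{example}
For $n\geq4$, the space $W\times\PP^{n-4}$ is smooth, proper and geometrically simply connected, and its $\ell$-adic cohomology algebra is not formal for any prime $\ell$. Every geometrically simply connected smooth proper rigid space of dimension at most $3$ is formal.
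\end{theorem}
\begin{proof}
Since $g$ belongs to a connected group, it acts trivially on $H^*(P)$. The covering $P^\an\rightarrow X$ gives exact sequences
$$0\rightarrow H^{i-1}(P)\rightarrow H^i(X)\rightarrow H^i(P)\rightarrow0.$$
As $H^1(P)=0$, we get $c=0$ in $H^2(X)$. By (\ref{rel}), $h^2=ha=0$ on $X$.

The classes $h$ and $a$ are $\iota$-invariant, so they come from $B/\iota$ and define classes on $W$. Since $H^*(W)=H^*(\widetilde X)^\iota$, the product $\langle h,h,a\rangle$ is defined on $W$.

Suppose that it contains zero. Then so does its pullback to $X-F\subseteq\widetilde X$. The subspace $F$ has codimension three. By purity \cite[3.9.1]{Hub}, the map $H^i(X)\rightarrow H^i(X-F)$ is bijective for $i\leq4$ and injective for $i=5$. Hence the product contains zero on $X$, and therefore on $P^\an$. This contradicts Lemma \ref{massey}.

So $W$ is not formal. The product stays nontrivial on $W\times\PP^{n-4}$, of which $W$ is a retract. A finite \'etale cover of this space is trivial along the projective spaces and hence comes from $W$. Simple connectedness follows from Proposition \ref{sc}.

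Finally, the cohomology of a smooth proper rigid space satisfies Poincar\'e duality (\cite{Hub} for $\ell\neq p$, \cite{Zav2} for $\ell=p$). By Miller's theorem \cite{Mil}, a commutative differential graded algebra in characteristic zero is formal if its cohomology is a connected Poincar\'e duality algebra of dimension at most $6$ with $H^1=0$. This proves the last assertion.
\end{proof}

\begin{remark}
The space $W$ does not answer the question of \cite{PZ} negatively. The part of $X$ over a general curve $\PP^1\times\{u\}\times\{z\}$ is a Hopf surface, and it embeds in $W$. Its $H^1$ is the trivial representation of rank one, so by Proposition \ref{low} it does not have projective reduction. Projective reduction passes to closed subspaces, so $W$ does not have it either.
\end{remark}

\end{document}
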